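\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,tikz-cd,hyperref}
\usepackage[shortlabels]{enumitem}
\setenumerate{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\dSet}{\mathsf{dSet}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\sOp}{\mathsf{sOp}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\Ei}{\boldsymbol{E}^{\mathsf{i}}}
\newcommand{\V}{\boldsymbol{V}}
\newcommand{\col}{\mathfrak{c}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\O}{\mathcal{O}}
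\renewcommand{\P}{\mathcal{P}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}

\title{Equivariant dendroidal sets and degreewise free operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bonventre and Pereira that the homotopy coherent nerve is a right Quillen equivalence from equivariant simplicial operads with norm maps to equivariant dendroidal sets. The left adjoint produces a free operad in each simplicial degree, and we use this to reduce the study of the derived unit to the case of a single tree. The proof needs no Segal spaces or preoperads, and does not assume the non-equivariant theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main result of Bonventre and Pereira in \cite{BP_TAS}, which extends the Cisinski--Moerdijk comparison of dendroidal sets and simplicial operads \cite{CM13b} to operads with an action of a finite group $G$.

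The extension is not formal, because of \emph{norm maps}. The $n$-ary operations of a $G$-operad are acted on by $G\times\Sigma_n$. Following Blumberg and Hill \cite{BH15}, weak equivalences are required to see the fixed points of every \emph{graph subgroup}, that is, of the graph of every homomorphism $H\to\Sigma_n$ with $H\leq G$. Model structures that do so were built in \cite{Per18} on equivariant dendroidal sets $\dSet^G$, and in \cite{BP_ACOP} on equivariant colored simplicial operads $\sOp^G$. The result we reprove compares them.

\begin{mainthm}[{\cite[Thm.~I]{BP_TAS}}]\label{MAIN}
For every finite group $G$, the adjunction
\[
W_!\colon \dSet^G\rightleftarrows\sOp^G\colon hcN
\]
is a Quillen equivalence.
\end{mainthm}

The proof in \cite{BP_TAS}, the only earlier one we know of, follows the plan of \cite{CM13b}. It passes through three further model structures, one on dendroidal spaces and two on preoperads, and relies on the Dwyer--Kan description of their weak equivalences in \cite{BP20}. Its combinatorial core \cite[\S 5]{BP_TAS} analyzes the nerve of a free extension of an arbitrary $\Sigma$-cofibrant operad.

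We work instead with the derived unit $X\to hcN(RW_!X)$, where $R$ is fibrant replacement. This map is easily seen to be a weak equivalence when $X$ is a $G$-tree. It is therefore enough to know that its target, as a functor of $X$, takes cell attachments to homotopy pushouts, and likewise for coproducts and unions. We see this in three steps.

First, for any $\O\in\sOp^G$ one has
\[
hcN(R\O)\simeq\hocolim_{[n]\in\Delta^{op}}N(\O_n),
\]
where $N(\O_n)$ is the ordinary nerve of the operad of $n$-simplices (Proposition~\ref{NERVES}). Since homotopy colimits commute, we may treat each $n$ separately.

Second, the operad $(W_!X)_n$ is free, and its generators form a $1$-skeletal dendroidal set $K_nX$. The functor $K_n$ preserves colimits and cofibrations (Proposition~\ref{KN}).

Third, the nerve of such a free operad is an inner anodyne extension of its generators (Lemma~\ref{FREE}). Thus $N((W_!X)_n)\simeq K_nX$, which has the required behavior in $X$.

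The third step replaces \cite[\S 5]{BP_TAS}. It is short because only free operads occur, and their nerves can be filtered by word length. A direct lifting argument shows that $hcN$ reflects weak equivalences between fibrant operads (Proposition~\ref{REFLECT}), and the theorem follows. For trivial $G$ this is also a proof of \cite[Thm.~8.15]{CM13b}. We do not reprove the comparison with Segal preoperads that \cite{BP_TAS} obtains along the way.

Several ingredients have antecedents. The method of arguing degreewise with free categories, and the fact that the nerve of a free category has the homotopy type of its generating graph, are due to Dwyer and Kan \cite{DK80}. Lemma~\ref{FREE} is in essence the free case of \cite[Prop.~3.2]{CM13b} and \cite[Lemma~5.1]{BP_TAS}. For categories, the second step is the known fact that rigidification produces simplicial computads \cite{Rie11,RV18}; for operads, a full description of $W_!X$ is given in \cite{BP_WCONS}. Other comparisons of the degreewise and coherent nerves appear in \cite[Thm.~8.14]{CM13b}, \cite[\S 4.4]{BP_TAS} and, for categories, \cite{Ara24}. Our check that the adjunction is Quillen is the one in \cite[\S 4]{CM13b} and \cite[\S 4.4]{BP_TAS}. None of these results is assumed below. The contribution of this paper is the reduction of Theorem~\ref{MAIN} to free operads.

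\subsection{Outline}

\S\ref{PRELIM} recalls the two model structures in Theorem~\ref{MAIN}. \S\ref{HOCOLIM} sets up skeletal induction and applies it to homotopy colimits of simplicial objects. \S\ref{QE} proves Theorem~\ref{MAIN}, assuming Lemma~\ref{FREE}, which is proved in \S\ref{FREESEC}. Lastly, \S\ref{INDEX} extends the argument to weak indexing systems.

\begin{remark}\label{INPUTS}
Beyond basic facts on trees, simplicial sets and homotopy colimits, we use the two model structures (Theorems~\ref{DMODEL} and~\ref{OMODEL}) and the following general facts about an adjunction $L\dashv U$ of model categories.
\begin{enumerate}
\item It is Quillen if $U$ preserves trivial fibrations and fibrations between fibrant objects \cite[Prop.~7.15]{JT07}.
\item If it is Quillen, then $U$ preserves weak equivalences between fibrant objects (Ken Brown's lemma, \cite[Lemma~1.1.12]{Hov99}).
\item A Quillen adjunction is a Quillen equivalence if $U$ reflects weak equivalences between fibrant objects and $X\to URLX$ is a weak equivalence for all cofibrant $X$ \cite[Cor.~1.3.16]{Hov99}.
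\end{enumerate}
\end{remark}

\section{Equivariant dendroidal sets and operads}\label{PRELIM}

This section fixes notation. For details, see \cite[\S 5, \S 6]{Per18} and \cite[\S 2]{BP20}.

\subsection{Trees and equivariant dendroidal sets}

Let $\Omega$ be the category of trees and $\dSet$ the category of presheaves on it. We write $\eta$ for the tree without vertices, $\V(T)$ and $\Ei(T)$ for the sets of vertices and inner edges of $T$, and $T_v$ for the corolla at a vertex $v$. Each map of trees factors, uniquely up to unique isomorphism, as a degeneracy followed by an inner face and then an outer face. We regard faces as subobjects. The inner faces of $T$ are the trees $T-D$ obtained by contracting a set $D\subseteq\Ei(T)$, and we call the outer faces \emph{subtrees}. A map is \emph{tall} if its outer face factor is an isomorphism, or equivalently if it preserves the root and the tuple of leaves.

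For $E\subseteq\Ei(T)$, let $\Lambda^E[T]\subseteq\Omega[T]$ be the union of all faces other than the $T-D$ with $D\subseteq E$. We allow $E=\emptyset$, which gives the boundary $\partial\Omega[T]$.

For $H\leq G$, let $\Omega^H$ be the category of trees with an $H$-action. We identify the category $\Omega_G$ of \emph{$G$-trees} with the small full subcategory of $\dSet^G$ on the objects $G\cdot_H\Omega[T]$, for $H\leq G$ and $T\in\Omega^H$. One has
\[
\dSet^G(G\cdot_H\Omega[T],X)=X(T)^H,
\]
where $H$ acts on dendrices $\Omega[T]\to X$ by conjugation. The inclusion
\begin{equation}\label{HORN}
G\cdot_H\bigl(\Lambda^E[T]\to\Omega[T]\bigr),\qquad T\in\Omega^H,\quad E\subseteq\Ei(T)\text{ an $H$-subset},
\end{equation}
is a \emph{boundary inclusion} if $E=\emptyset$ and a \emph{$G$-inner horn inclusion} otherwise. The \emph{$G$-inner anodyne} maps are the saturation of the latter. Below, $\iota^*$ denotes restriction to linear trees (or to unary operations), and $\tau$ of a simplicial set is its fundamental category.

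\begin{theorem}[{\cite[Thm.~2.1, Prop.~8.8, Thm.~8.22]{Per18}}]\label{DMODEL}
The category $\dSet^G$ has a model structure with the following properties.
\begin{itemize}
\item The boundary inclusions generate the cofibrations, and $G$-inner anodyne maps are weak equivalences.
\item An object is fibrant iff it has the right lifting property against the $G$-inner horn inclusions.
\item A map $X\to Y$ of fibrant objects is a fibration iff it has that lifting property and $\tau\iota^*X^H\to\tau\iota^*Y^H$ is an isofibration for all $H\leq G$.
\end{itemize}
\end{theorem}

The cofibrant objects are the \emph{normal} ones, meaning that $\Aut(T)$ acts freely on $X(T)$ for all $T\in\Omega$. Representables are normal, and so is any object that maps to a normal one. A monomorphism with normal target is a cofibration.

\begin{remark}\label{CELLS}
Let $X\in\dSet^G$, and let $x\colon\Omega[T]\to X$ be a dendrex with trivial stabilizer in $\Aut(T)$. Let $H_x\leq G$ consist of those $h$ such that $hx=x\varphi_h$ for some $\varphi_h\in\Aut(T)$. Then $\varphi_h$ is unique, and $h\mapsto\varphi_h$ is an action on $T$ for which $x$ is equivariant. The induced map $G\cdot_{H_x}\Omega[T]\to X$ has exactly one component for each isomorphism class of dendrices in the $G$-orbit of $x$.

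Write $\sk_mX\subseteq X$ for the subobject generated by the dendrices on trees with at most $m$ vertices, and call $X$ \emph{$m$-skeletal} if $X=\sk_mX$. For normal $X$, we can group the cells of the usual skeletal filtration into orbits as above. This exhibits $\sk_{m-1}X\to\sk_mX$ as a pushout of a coproduct of boundary inclusions \eqref{HORN} with $|\V(T)|=m$.
\end{remark}

\subsection{Equivariant simplicial operads}

All operads are colored and symmetric. Let $\Omega(T)$ be the operad whose colors are the edges of $T$ and which is freely generated by the vertices. It defines the nerve adjunction $\tau\colon\dSet\rightleftarrows\Op\colon N$, with $\tau\Omega[T]=\Omega(T)$ and $N\Omega(T)=\Omega[T]$. Thus a dendrex of $N\O$ is a tree with its edges labeled by colors and its vertices by matching operations.

A simplicial operad is a simplicial object $[n]\mapsto\O_n$ in $\Op$ whose set of colors is constant. Colimits in $\sOp$ are computed degreewise, because passing to colors preserves colimits. For $\O\in\sOp^G$ we write $N\O$ for the simplicial object $[n]\mapsto N(\O_n)$ of $\dSet^G$.

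\begin{notation}
Let $\O\in\sOp^G$ and $T\in\Omega^H$, and let $\col$ be an $H$-equivariant map from the edges of $T$ to the colors of $\O$. We write $\O\langle T,\col\rangle$ for the simplicial set of operations from the colors of the leaves to the color of the root. The group $H$ acts on it by acting on $\O$ and permuting the leaves. It depends only on the corolla with the same leaves and root as $T$.
\end{notation}

The spaces $\O\langle C,\col\rangle^H$, for $H\leq G$ and corollas $C\in\Omega^H$, are exactly the fixed point spaces of the graph subgroups that stabilize a profile of colors. We call them the \emph{norm spaces} of $\O$.

\begin{theorem}[{\cite[Thm.~A and \S 3]{BP_ACOP}}]\label{OMODEL}
The category $\sOp^G$ has a model structure in which $f\colon\O\to\P$ is a weak equivalence (resp.\ fibration, trivial fibration) iff:
\begin{itemize}
\item all maps of norm spaces $\O\langle C,\col\rangle^H\to\P\langle C,f\col\rangle^H$ are weak equivalences (resp.\ Kan fibrations, trivial Kan fibrations);
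\item the functors $\pi_0\iota^*\O^H\to\pi_0\iota^*\P^H$ are essentially surjective (resp.\ isofibrations, surjective on objects) for all $H\leq G$.
\end{itemize}
\end{theorem}

Thus $\O$ is fibrant iff its norm spaces are Kan complexes. Applying $\mathrm{Ex}^\infty$, resp.\ $(-)^{\Delta[n]}$, to all spaces of operations gives operads $R\O$, resp.\ $\O^{\Delta[n]}$, with the same colors as $\O$. Both functors preserve finite limits, and hence fixed points. So $\O\to R\O$ is a fibrant replacement and, for fibrant $\P$, the map $\P\to\P^{\Delta[n]}$ is a weak equivalence of fibrant operads.

\section{Homotopy colimits of equivariant dendroidal sets}\label{HOCOLIM}

This section contains the formal part of the argument. For a simplicial object $Y$ in $\dSet^G$, write $|Y|$ for a functorial model of $\hocolim_{\Delta^{op}}Y$. We use three standard properties of homotopy colimits in a model category (for background, see \cite[Ch.~19]{Hir03}).
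\begin{enumerate}[label=(H\arabic*)]
\item Homotopy colimits preserve objectwise weak equivalences and commute with each other.
\item If an augmentation $Y\to A$ admits extra degeneracies, for instance if $Y$ is constant at $A$, then $|Y|\to A$ is a weak equivalence.
\item For cofibrant $A$ and $L\in\sSet$, put $(A\times L)_n=\coprod_{L_n}A$. Then $L\mapsto|A\times L|$ preserves weak equivalences, since it is the derived tensor of $A$ with $L$.
\end{enumerate}

\subsection{Skeletal induction}

\begin{definition}
A functor from the normal objects of $\dSet^G$ to $\dSet^G$ is \emph{excisive} if it takes coproducts, pushouts along monomorphisms, and unions of increasing sequences to homotopy colimit diagrams.
\end{definition}

\begin{remark}\label{EXCISIVE}
A functor that preserves these colimits, monomorphisms and normality is excisive. By (H1), being excisive is invariant under natural weak equivalences, and if $F_\bullet$ is a simplicial object of functors with each $F_n$ excisive, then $|F_\bullet|$ is excisive.
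\end{remark}

\begin{lemma}\label{INDUCTION}
Let $\theta$ be a natural transformation between excisive functors. If $\theta_A$ is a weak equivalence for all $A\in\Omega_G$, then $\theta_X$ is a weak equivalence for all normal $X$.
\end{lemma}

\begin{proof}
Since $X=\bigcup_m\sk_mX$, it suffices to treat $m$-skeletal $X$. We induct on $m$, starting from the empty coproduct at $m=-1$. By Remark~\ref{CELLS}, $X$ is the pushout of a diagram
\[
\sk_{m-1}X\longleftarrow\coprod_iG\cdot_{H_i}\partial\Omega[T_i]\longrightarrow\coprod_iG\cdot_{H_i}\Omega[T_i].
\]
The first two objects are $(m-1)$-skeletal and the third is a coproduct of $G$-trees. So $\theta$ is a weak equivalence at all three, and hence at $X$.
\end{proof}

\subsection{Simplicial equivalences}

A map $Y\to Y'$ of simplicial objects in $\dSet^G$ is a \emph{simplicial equivalence} if $Y(T)^H\to Y'(T)^H$ is a weak equivalence of simplicial sets for all $H\leq G$ and $T\in\Omega^H$. The next result is implicit in \cite[\S 4]{BP20}. We prove it with the usual bar resolution by representables.

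\begin{proposition}\label{SIMPEQ}
If $f\colon Y\to Y'$ is a simplicial equivalence, then $|f|$ is a weak equivalence.
\end{proposition}

\begin{proof}
For $X\in\dSet^G$ consider the simplicial object, augmented over $X$, given by
\[
B_kX=\coprod_{A_0\to\cdots\to A_k\text{ in }\Omega_G}A_0\times\dSet^G(A_k,X).
\]
Taking fixed points of $H$-sets preserves injections, coproducts, pushouts along injections, and unions. So each $B_k$ is excisive, and hence so is $|B_\bullet|$. For $X\in\Omega_G$ the augmentation has extra degeneracies, given by appending $X$ to a string. By (H2) and Lemma~\ref{INDUCTION}, $|B_\bullet X|\to X$ is a weak equivalence for all normal $X$.

Choose a trivial fibration $Z\to *$ with $Z$ normal. Then $Z\times f$ is still a simplicial equivalence, and every projection $Z\times X\to X$ is a trivial fibration. We may thus assume that $Y$ and $Y'$ are degreewise normal. Now (H1) gives natural equivalences
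\[
|Y|\simeq\hocolim_n\hocolim_kB_kY_n\simeq\hocolim_k\coprod_{A_0\to\cdots\to A_k}\bigl|A_0\times\dSet^G(A_k,Y)\bigr|,
\]
where the coproduct is a homotopy coproduct. By (H3), $f$ induces a weak equivalence on each summand.
\end{proof}

\section{The Quillen equivalence}\label{QE}

In \S\ref{WSEC} we describe the generators of $W_!X$. We use them in \S\ref{LIFTSEC} to study lifting problems for $hcN$, and in \S\ref{PROOFSEC} to prove Theorem~\ref{MAIN}.

\subsection{The left adjoint is degreewise free}\label{WSEC}

We recall the Boardman--Vogt resolution $W(T)$ of $\Omega(T)$, cf.\ \cite[\S 4]{CM13b}. Its colors are the edges of $T$. For each subtree $S$, the space of operations from the leaves of $S$ (in any order) to its root is the cube
\[
I^S=\Delta[1]^{\times\Ei(S)},
\]
and there are no other operations. An operation of $W(T)_n$ is thus a pair $(S,t)$, where $t$ assigns to each $e\in\Ei(S)$ a \emph{length} $t_e\in\Delta[1]_n$. The set $\Delta[1]_n$ is totally ordered, with the constant maps $0$ and $1$ as least and greatest elements. The subtrees $S\cong\eta$ give the identities. Other operations compose by grafting, and the new inner edge gets length $1$. A map $\varphi\colon T\to T'$ sends $(S,t)$ to $(S',t')$, where the leaves and root of $S'$ are the images of those of $S$, and
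\begin{equation}\label{MAX}
t'_e=\max\{t_d\mid d\in\Ei(S),\ \varphi(d)=e\},\qquad\max\emptyset=0.
\end{equation}
The functor $W_!$ is the colimit-preserving extension of $W$, and $hcN(\O)(T)=\sOp(W(T),\O)$. Passing to $G$-objects gives the adjunction in Theorem~\ref{MAIN}.

\begin{definition}
An operation $(S,t)$ of $W(T)_n$ is an \emph{atom} if $S\not\cong\eta$ and no $t_e$ equals $1$. The \emph{support} of $(S,t)$ is the face $S-\{e\mid t_e=0\}$ of $T$. The support of a color is the corresponding edge.
\end{definition}

Cutting along the edges of length $1$ writes each operation uniquely as a composite of atoms, so $W(T)_n$ is the free operad on its atoms. By \eqref{MAX}, maps of trees send atoms to atoms or identities. Hence the subpresheaves $K_n\Omega[T]\subseteq N(W(T)_n)$ generated by the colors and atoms are functorial in $T$. Let $K_n\colon\dSet\to\dSet$ be the colimit-preserving extension. We use the same name for the induced functor on $\dSet^G$.

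\begin{proposition}\label{KN}
Let $n\geq0$.
\begin{enumerate}
\item $K_nX$ is $1$-skeletal, and $\tau K_nX\cong(W_!X)_n$ naturally in $X$.
\item For $A\subseteq\Omega[T]$, the map $K_nA\to K_n\Omega[T]$ is injective, and its image is generated by the colors and atoms with support in $A$.
\item $K_n$ preserves the cofibrations of $\dSet^G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Both claims hold for representables and pass to colimits.

(ii) For a face $U$ of $T$, the map $W(U)\to W(T)$ extends lengths by zero. It is injective, and its image consists of the colors and operations with support contained in $U$. So the $K_n\Omega[U]$ are subobjects of $K_n\Omega[T]$, and each dendrex of $K_n\Omega[T]$ lies in $K_n\Omega[U]$ for a least face $U$. Since $A$ is the colimit of the poset of faces it contains, $K_nA$ is the union of the corresponding $K_n\Omega[U]$.

(iii) By (ii), $K_n$ takes a boundary inclusion to a monomorphism. Its target $G\cdot_HK_n\Omega[T]$ is normal, since it maps to $G\cdot_H\Omega[T]$ via the collapse $W(T)\to\Omega(T)$.
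\end{proof}

\begin{remark}
The $K_nX$ do not form a simplicial subobject of $NW_!X$, since the face operator $d_0$ can take an atom to a composite. This does no harm, as we only use one $n$ at a time.
\end{remark}

For $T\not\cong\eta$ and $E\subseteq\Ei(T)$, put
\[
Q^E=\bigcup_{e\in\Ei(T)}\{t_e=1\}\ \cup\bigcup_{e\in\Ei(T)\setminus E}\{t_e=0\}\ \subseteq\ I^T.
\]
In particular $Q^\emptyset=\partial I^T$.

\begin{corollary}[{cf.\ \cite[\S 4.4]{BP_TAS}}]\label{CUBE}
The operad $W_!\Lambda^E[T]$ is the suboperad of $W(T)$ obtained by replacing $I^T$ with $Q^E$. Given a map $W_!\Lambda^E[T]\to\O$ with coloring $\col$, restriction to $I^T$ is a bijection from its extensions to $W(T)$ onto the extensions of $Q^E\to\O\langle T,\col\rangle$ to $I^T$.
\end{corollary}

\begin{proof}
The atoms of $W(T)_n$ with support outside $\Lambda^E[T]$ are the $(T,t)$ such that no $t_e$ is $1$ and $\{e\mid t_e=0\}\subseteq E$. These are the $n$-simplices of $I^T$ outside $Q^E$, and none of them is a factor of any other operation. By Proposition~\ref{KN}, $(W_!\Lambda^E[T])_n$ therefore consists of all the remaining operations, and $W(T)_n$ is obtained from it by freely adjoining these atoms. Degreewise extensions form a simplicial map iff they do so on $I^T$.
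\end{proof}

\begin{remark}\label{CONTRACT}
Let $T\in\Omega^H$ and let $E\neq\emptyset$ be $H$-stable. Consider the homotopy with parameter $u\in\Delta[1]$ that replaces $t_e$ by $\max(t_e,u)$ for $e\in E$. It is an $H$-equivariant deformation retraction of both $I^T$ and $Q^E$ onto the face where $t_e=1$ for all $e\in E$. So $Q^E\to I^T$ is an $H$-homotopy equivalence.
\end{remark}

\subsection{Lifting properties of the homotopy coherent nerve}\label{LIFTSEC}

\begin{proposition}[{cf.\ \cite[Prop.~4.9]{CM13b}, \cite[\S 4.4]{BP_TAS}}]\label{QUILLEN}
The adjunction $W_!\colon\dSet^G\rightleftarrows\sOp^G\colon hcN$ is Quillen.
\end{proposition}

\begin{proof}
Let $f\colon\O\to\P$ be a map in $\sOp^G$ and let $T\not\cong\eta$. The bijection in Corollary~\ref{CUBE} commutes with conjugation by $H$. So a lifting problem for $hcN(f)$ against \eqref{HORN} reduces to one in $\sSet^H$ of the form
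\[
\begin{tikzcd}
Q^E\ar{r}\ar{d}&\O\langle T,\col\rangle\ar{d}\\
I^T\ar{r}\ar[dashed]{ru}&\P\langle T,f\col\rangle.
\end{tikzcd}
\]
We use the genuine model structure on $\sSet^H$. Its cofibrations are the monomorphisms, and its fibrations and weak equivalences are detected on the fixed points of all subgroups. If $f$ is a (trivial) fibration, so is the right vertical map.

If $f$ is a trivial fibration, a lift thus exists for $E=\emptyset$. The case $T=\eta$ asks for surjectivity on $H$-fixed colors, which also holds. So $hcN$ preserves trivial fibrations.

If $f$ is a fibration, a lift exists for $E\neq\emptyset$ by Remark~\ref{CONTRACT}. In particular, $hcN$ preserves fibrant objects. Further, $\iota^*hcN(\O)^H$ is the usual coherent nerve of the simplicial category $\iota^*\O^H$. Its edges are the vertices of the mapping spaces and its $2$-simplices are the paths $c\to b\circ a$, so its fundamental category is $\pi_0\iota^*\O^H$. The isofibration conditions in Theorems~\ref{DMODEL} and~\ref{OMODEL} therefore agree, and $hcN$ preserves fibrations between fibrant objects. Remark~\ref{INPUTS}(i) now applies.
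\end{proof}

\begin{proposition}\label{REFLECT}
The functor $hcN$ reflects weak equivalences between fibrant objects.
\end{proposition}

\begin{proof}
Let $f\colon\O\to\P$ be a map of fibrant operads such that $hcN(f)$ is a weak equivalence. After factoring $f$ and applying Ken Brown's lemma, we may assume that $f$ is a fibration. Then $hcN(f)$ is a trivial fibration, so $f$ is surjective on $H$-fixed colors. It remains to show that the fiber $F$ of each Kan fibration $\O\langle C,\col\rangle^H\to\P\langle C,f\col\rangle^H$ over each vertex is contractible.

Lifting against the boundary inclusion of $C$ shows that $F\neq\emptyset$. For $k\geq1$, let $T\in\Omega^H$ be obtained by adding $k$ unary vertices below the root of $C$. There is an equivariant degeneracy $T\to C$, and $I^T=\Delta[1]^{\times k}$ has trivial $H$-action. It suffices to show that every map $\alpha\colon\partial I^T\to F$ is nullhomotopic.

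The union $Q^{\Ei(T)}$ of the faces $\{t_e=1\}$ is contractible and $F$ is Kan. So we may assume that $\alpha$ is constant on this union, with value $x$. The composite
\[
\bar x\colon W(T)\to W(C)=\Omega(C)\xrightarrow{x}\O
\]
is $H$-equivariant and is constant at $x$ on $I^T$. Restrict $\bar x$ to $W_!\partial\Omega[T]$, and then change it to $\alpha$ on $\partial I^T$. The result is still an equivariant map of operads: nontrivial composites in $I^T$ lie in $Q^{\Ei(T)}$, and operations in $I^T$ compose only with identities. Its composite with $f$ is still the restriction of $f\bar x$. Since $hcN(f)$ is a trivial fibration, it extends to an equivariant map $W(T)\to\O$ over $f\bar x$. On $I^T$ this is an extension of $\alpha$ to a map $I^T\to F$.
\end{proof}

\subsection{Comparison of nerves and the proof of the main result}\label{PROOFSEC}

Setting $\Map(\O,\P)_n=\sOp(\O,\P^{\Delta[n]})$ enriches $\sOp$ in simplicial sets.

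\begin{remark}\label{EPSILON}
For $T\in\Omega^H$, the collapse $\epsilon\colon W(T)\to\Omega(T)$ is an $H$-equivariant homotopy equivalence for this enrichment. Indeed, it has the section $s$ that gives all inner edges length $1$. Replacing every $t_e$ by $\max(t_e,u)$ respects grafting, because $\max(1,u)=1$. It thus defines an $H$-fixed edge of $\Map(W(T),W(T))$ from the identity to $s\epsilon$.
\end{remark}

\begin{proposition}\label{NERVES}
For $\O\in\sOp^G$ there is a natural zigzag of weak equivalences between $|N\O|$ and $hcN(R\O)$.
\end{proposition}

\begin{proof}
Put $\P=R\O$. Note that $N\P(T)=\Map(\Omega(T),\P)$ and $hcN(\P^{\Delta[\bullet]})(T)=\Map(W(T),\P)$. We thus have natural maps of simplicial objects
\[
N\O\xrightarrow{(a)}N\P\xrightarrow{(b)}hcN\bigl(\P^{\Delta[\bullet]}\bigr)\xleftarrow{(c)}hcN(\P),
\]
where (b) is induced by $\epsilon$ and the last object is constant.

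For $T\in\Omega^H$ one has
\begin{equation}\label{FIXED}
N\O(T)^H\cong\coprod_{\col}\ \prod_{[v]\in\V(T)/H}\O\langle T_v,\col\rangle^{H_v},
\end{equation}
where $\col$ runs over the equivariant colorings of $T$ and $H_v$ is the stabilizer of $v$. Since $\O\to\P$ is a weak equivalence and the identity on colors, (a) is a simplicial equivalence. So is (b), by Remark~\ref{EPSILON}. The map (c) is a weak equivalence in each degree, by Ken Brown's lemma. Now apply $|-|$ and use Proposition~\ref{SIMPEQ}, (H1) and (H2).
\end{proof}

The last ingredient is proved in \S\ref{FREESEC}.

\begin{lemma}\label{FREE}
If $K\in\dSet^G$ is normal and $1$-skeletal, then the unit $K\to N\tau K$ is $G$-inner anodyne.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
By Propositions~\ref{QUILLEN} and~\ref{REFLECT} and Remark~\ref{INPUTS}(iii), it remains to show that the derived unit $\theta_X\colon X\to hcN(RW_!X)$ is a weak equivalence for normal $X$.

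By Proposition~\ref{KN} and Lemma~\ref{FREE}, each $K_n$ is excisive and there is a natural weak equivalence
\[
K_nX\xrightarrow{\ \sim\ }N\tau K_nX\cong(NW_!X)_n.
\]
By Remark~\ref{EXCISIVE}, each functor $X\mapsto(NW_!X)_n$ is excisive, and hence so is $X\mapsto|NW_!X|$. By Proposition~\ref{NERVES}, so is $X\mapsto hcN(RW_!X)$.

Lemma~\ref{INDUCTION} now reduces us to the case of $A=G\cdot_H\Omega[T]$. The operad $\tau A$ is discrete, so $R\tau A=\tau A$ and $hcN(\tau A)=N\tau A=A$. The collapse $W_!A\to\tau A$ is a weak equivalence by Remark~\ref{EPSILON}. Hence the second map in
\[
A\xrightarrow{\theta_A}hcN(RW_!A)\longrightarrow hcN(\tau A)=A
\]
is a weak equivalence, by Ken Brown's lemma. The composite is the identity, so $\theta_A$ is a weak equivalence.
\end{proof}

\section{Nerves of free operads are inner anodyne extensions}\label{FREESEC}

This section uses only the material of \S\ref{PRELIM}.

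\begin{proof}[Proof of Lemma~\ref{FREE}]
Call the non-degenerate dendrices of $K$ on corollas its \emph{generators}. Since $K$ is normal and $1$-skeletal, it is built from $\sk_0K$ by attaching one corolla along its boundary for each isomorphism class of generators. So $\tau K$ is the free operad on the generators, with colors $K(\eta)$.

Call a dendrex $x\colon\Omega[T]\to N\tau K$ a \emph{word} if all its vertices are labeled by generators; we allow $T=\eta$. A word has no nontrivial automorphisms. Indeed, an automorphism fixes the root. If it fixes the output of a vertex, then it stabilizes the generator there, and so fixes the inputs by normality.

By the construction of free operads, each operation of $\tau K$ is the composite of a word with ordered leaves, which is unique up to isomorphism. A tall map out of a tree $S$ amounts to substituting a tree for each vertex of $S$. Hence every dendrex $y$ of $N\tau K$ has a factorization
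\begin{equation}\label{WORD}
\Omega[S]\xrightarrow{\text{tall}}\Omega[T]\xrightarrow{\text{word}}N\tau K,
\end{equation}
unique up to unique isomorphism. Call $|\V(T)|$ the \emph{weight} of $y$.

Let $x$ be a word on $T$ and let $\beta\colon S\to T$ be any map. Then $\beta$ is a tall map to a subtree $T'\subseteq T$, and $x$ restricts to a word on $T'$. So $x\beta$ has weight at most $|\V(T)|$, with equality iff $\beta$ is tall. It follows that the dendrices of weight at most $m$ form a $G$-subpresheaf $Y_m\subseteq N\tau K$. Note also that the tall maps to $T$ are exactly the dendrices of $\Omega[T]$ outside $\Lambda^{\Ei(T)}[T]$.

For $m\geq1$, choose one word $x$, on a tree $T_x$, from each $G$-orbit of isomorphism classes of words with $m$ vertices. Remark~\ref{CELLS} gives a square in $\dSet^G$
\begin{equation}\label{ATTACH}
\begin{tikzcd}
\coprod_xG\cdot_{H_x}\Lambda^{\Ei(T_x)}[T_x]\ar{r}\ar{d}&Y_{m-1}\ar{d}\\
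\coprod_xG\cdot_{H_x}\Omega[T_x]\ar{r}&Y_m.
\end{tikzcd}
\end{equation}
By the existence and uniqueness of \eqref{WORD}, the bottom map takes the dendrices outside the horns bijectively to the dendrices of weight $m$. So the square is a pushout.

We have $Y_0=\sk_0K$, and for $m=1$ the square attaches the generators along their boundaries. Thus the unit identifies $K$ with $Y_1$. For $m\geq2$ the sets $\Ei(T_x)$ are non-empty, so the left map is a coproduct of $G$-inner horn inclusions. Hence $K=Y_1\to\bigcup_mY_m=N\tau K$ is $G$-inner anodyne.
\end{proof}

\section{The analogue for indexing systems}\label{INDEX}

The same proof gives the variant of Theorem~\ref{MAIN} in \cite[\S 6]{BP_TAS}. Given a full subcategory $\Omega_\F\subseteq\Omega_G$, call $T\in\Omega^H$ \emph{admissible} if $G\cdot_H\Omega[T]$ lies in $\Omega_\F$. Then $\F$ is a \emph{weak indexing system} if:
\begin{enumerate}[label=(\alph*)]
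\item any $G$-tree that maps to an object of $\Omega_\F$ lies in $\Omega_\F$;
\item $T\in\Omega^H$ is admissible iff $T_v\in\Omega^{H_v}$ is admissible for all $v\in\V(T)$.
\end{enumerate}
There are model structures $\dSet^G_\F$ \cite[Thm.~2.2 and \S 9]{Per18} and $\sOp^G_\F$ \cite[Thm.~A]{BP_ACOP}. They are described by Theorems~\ref{DMODEL} and~\ref{OMODEL}, with boundaries, horns and norm spaces restricted to admissible trees. By (b), the tree $\eta$ is admissible for every $H$.

\begin{theorem}
For every weak indexing system $\F$, the adjunction $W_!\colon\dSet^G_\F\rightleftarrows\sOp^G_\F\colon hcN$ is a Quillen equivalence.
\end{theorem}

\begin{proof}
The cofibrant objects of $\dSet^G_\F$ are the normal $X$ such that $X(T)^H=\emptyset$ for all inadmissible $T\in\Omega^H$. This property holds for the objects of $\Omega_\F$ by (a). It passes from the target of a map to its source, and it forces the cells in Remark~\ref{CELLS} to be admissible.

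Now repeat \S\S\ref{HOCOLIM}--\ref{FREESEC} with this property in place of normality, with $\Omega_\F$ in place of $\Omega_G$, and with admissible trees only. The argument produces new equivariant trees in four places, and we check that these are admissible.
\begin{itemize}
\item In Proposition~\ref{QUILLEN}, the corolla with the leaves and root of $T$ maps to $T$. By (a), it is admissible for every subgroup of $H$.
\item In Proposition~\ref{REFLECT}, the tree $T$ maps to $C$, so it is admissible by (a).
\item In \eqref{FIXED}, the corollas $T_v$ are admissible by (b).
\item In \eqref{ATTACH}, the generator at a vertex $v$ of $T_x$ is a dendrex of $K$ fixed by the stabilizer of $v$ in $H_x$. As $K$ is cofibrant, the corolla at $v$ is admissible. So $T_x$ is admissible by (b).\qedhere
\end{itemize}
\end{proof}

\end{document}
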